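# Omission Failures in Semi-Synchronous Agreement without a Correct Majority

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the semi-synchronous model, messages take time at most $d$ and process speeds differ by a factor of at most $C$, so a reliable timeout can last for time $Cd$. Ponzio showed in 1991 that consensus under $f$ send-omission failures takes time $O(fd)+Cd$ if a majority of the $n$ processes is correct. Without a majority, his bound multiplies the term $fd$ by a factor of order $\min\{f/(n-f),\sqrt C\}$. We remove this factor, and solve consensus in time about $3(f+1)d+Cd$ for every $f<n$. The protocol treats an omission as a *crash pseudo-message* that closes one link, and lets a slow process read this pseudo-message using the timeout of another process.

We also show where one timeout stops being enough. Uniform consensus can always be solved with two timeouts, and needs two when $f\ge 2n/3$. If faulty processes may also fail to receive, consensus needs $\Omega(n/(n-f))$ timeouts.

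**Keywords:** Consensus, Omission Failures, Timing Uncertainty, Failure Handling

## 1. Introduction

**Background.** Distributed systems offer only rough guarantees about time. The *semi-synchronous* model of Attiya, Dwork, Lynch and Stockmeyer [ADLS94] describes these guarantees with three constants. A message takes time at most $d$, and consecutive steps of a process are between $c_1$ and $c_2$ apart, where $c_2$ is small compared with $d$. To be sure that time $d$ has passed, a process must count steps as if it were fast. If it is in fact slow, this *timeout* lasts for time $Cd$, where $C=c_2/c_1$.

Simulating a synchronous consensus algorithm spends a timeout on each of its $f+1$ rounds. Attiya et al. showed that one timeout is enough for $f$ crashes: time about $2fd+Cd$ suffices, and time $(f-1)d+Cd$ is necessary.

Ponzio [Pon91a, Pon91b] extended their algorithm to *send omissions*, where a faulty process keeps running but fails to send some messages. His algorithm takes time $4(f+1)d+Cd$ when $n>2f$. Berman and Bharali [BB92] improved this to $3(f+1)d+Cd$ under the same assumption. For $n\le 2f$, Ponzio's bound is

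$$O\big(\min\{f/(n-f),\sqrt C\}\cdot fd\big)+Cd .$$

When $f=n-1$ and $C$ is of order $f$, this is of order $f^{3/2}d$, against a lower bound of order $fd$. To our knowledge, it has remained open whether the extra factor is necessary.

**This Paper.** We show that it is not, and we identify two stronger requirements that do force further timeouts. Dropping terms that vanish with $c_2$, our results are as follows.

1. Under send omissions, consensus takes time at most $3(f+1)d+Cd$ for every $f<n$ (Theorem 4.7). By the lower bound of [ADLS94], the coefficient of $Cd$ is optimal and the coefficient of $fd$ is within a factor of three.
2. *Uniform* consensus, where faulty processes must not decide wrongly either, takes time at most $(6f+5)d+2Cd$ (Theorem 5.1). When $f\ge 2n/3$, it needs time $2Cd$ (Theorem 5.6).
3. Under send and receive omissions, consensus needs time $(\lfloor n/(n-f+1)\rfloor-1)\,Cd$ (Theorem 6.1).

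Our terminology for failures follows the treatment of crashes in session types by Barwell, Hou, Yoshida and Zhou [BHYZ25]. There, a crash is a pseudo-message that nobody can send, and that a receiver reads only after all real messages on the channel. The crashed role is then removed from the protocol.

We use this terminology for individual links. The pseudo-message marks a position in a stream, so a receiver can infer it from any evidence that the stream should have got further. In particular, the evidence can come from another process's clock.

**Outline.**

- **Section 2** explains the obstacle and how the protocol overcomes it.
- **Section 3** defines the model and turns omissions into crash pseudo-messages.
- **Section 4** presents the protocol and bounds its running time.
- **Section 5** gives the upper and lower bounds for uniform consensus.
- **Section 6** gives the lower bound for receive omissions.
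- **Section 7** applies the results to atomic commitment.

Related work is in **Section 8**, and **Section 9** concludes. Full proofs are in the appendices.

## 2. Overview

We solve a broadcast problem, in which a *source* has a value and the correct processes must all output that value or all output $\bot$.

Following [ADLS94], the protocol is a race between even and odd *tokens*, which all processes relay. Everybody starts with token 1, and the source also has token 2. A process that holds tokens $1,\dots,r$ but not $r+1$ is in *phase* $r$. When every other process has joined it in phase $r$ or is known to be faulty, it *fires*. Firing creates token $r+2$, and outputs the value if $r$ is even and $\bot$ if $r$ is odd. Once a correct process fires, the other parity cannot catch up.

Omissions make this race slow. Suppose that faulty processes $q_1,\dots,q_\ell$ send only along a path

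$$q_1\to q_2\to\cdots\to q_\ell\to x ,$$

where $x$ is correct. A token that enters at $q_1$ takes time $\ell d$ to reach $x$. Crashed relays would be gone after one token, but these relays can delay the next token too. If $x$ is slow, it takes time $Cd$ to notice their omissions. The path can therefore delay about $C/\ell$ tokens, each created by one more faulty process. With $\ell=\sqrt C$, every failure costs time of order $\sqrt C\,d$.

We prevent this reuse by making each token carry a timeout. Before firing in phase $r$, a process collects acknowledgements and then waits for a full timeout. Token $r+2$ thus proves that every correct process announced phase $r$ more than $d$ ago. A process that holds this token and has not read that announcement from $q$ can close its link from $q$ with $\mathsf{crash}$, however slow its own clock is. It then has $q$ removed. As a result, a relay can delay at most three tokens.

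These waits do not add up. A process abandons its wait as soon as the next token reaches it, so only the wait in the last phase adds to the time bound.

## 3. Semi-Synchronous Systems with Omission Failures

### 3.1. Executions and Agreement

Fix $n\ge2$, $f<n$ and $0<c_1\le c_2\le d$.

**Definition 3.1 (Executions).** An execution is a sequence of steps with non-decreasing real times.

- Each process takes its first step at time $0$, knowing its input. It then takes steps forever, at intervals in $[c_1,c_2]$.
- In a step, a process reads messages, updates its state deterministically, may decide, and sends at most one message to each other process.
- Some $\varphi\le f$ processes are *faulty* and the rest are *correct*. A message from a faulty process may be *omitted*.
- Every other message is read in a later step of its addressee, at the latest in the first such step more than $d$ after it was sent. Messages on a link are read in order.

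A crash is the special case in which a process omits everything from some point on.

**Definition 3.2 (Agreement Problems).** An algorithm solves *consensus in time $T$* if, in every execution, all correct processes decide by time $T$ on the same value, and this value is the input of some process. It solves *uniform* consensus if, in addition, no faulty process decides on another value.

In *broadcast*, only the source has an input. The common output must be that input or $\bot$, and may be $\bot$ only if the source is faulty. Uniform broadcast is defined in the same way as uniform consensus.

Broadcast gives consensus in the same time, and preserves uniformity. We run $n$ independent copies in parallel, one for each source, and decide on the first output other than $\bot$ in the order of the sources. Such an output exists because some source is correct.

### 3.2. Omissions as Crash Pseudo-Messages

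Let

$$C=c_2/c_1,\qquad \Delta=d+c_2,\qquad K=\lfloor\Delta/c_1\rfloor+1,\qquad D=C\Delta+c_2 .$$

Taking $K$ further steps lasts more than $\Delta$ and at most $D$.

In our protocol, a process sends on every link in every step until it *stops*, after which it does nothing. Messages carry sequence numbers, and a receiver discards everything after the first gap. We call omitted and discarded messages *lost*. Each link therefore delivers a prefix of what was sent on it.

When $q$ has taken $K$ steps since it last read a message from $p$, or since its first step if it has read none, it reads the pseudo-message $\mathsf{crash}$ from $p$.

**Lemma 3.3 (Streams).** *The following hold for a receiver $q$ as long as it has not stopped.*

- **(S1)** *A message sent to $q$ at time $t$ is read by time $t+\Delta$, or else it and all later messages on its link are lost. Only messages from faulty processes are lost.*
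- **(S2)** *If $q$ reads $\mathsf{crash}$ from $p$, then $p$ is faulty or has stopped.*
- **(S3)** *If $p$ takes a step at time $t$, and $q$ reads no message from that step or any later step of $p$, then $q$ reads $\mathsf{crash}$ from $p$ by time $t+\Delta+D$.*

*Proof.* By counting steps; see Appendix A.1. ∎

## 4. Agreement with One Timeout

### 4.1. The Protocol

Each process keeps the following state:

- a set $S$ of tokens, initially $\{1\}$, or $\{1,2\}$ at the source;
- a set $F$ of removed processes, initially empty;
- numbers $\mathit{level}[q]$ and $\mathit{ack}[q]$ for each other process $q$, initially $0$.

We write $\mathrm{phase}(S)$ for the largest $r$ with $\{1,\dots,r\}\subseteq S$. The source's value travels with token 2. Let $\mathrm{val}(r)$ be this value if $r$ is even, and $\bot$ if $r$ is odd.

**Definition 4.1 (Broadcast Protocol).** Each step of a process $p$ has five parts.

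1. **Read.** For each message $(S',F',a)$ from $q$, add $S'$ to $S$ and $F'$ to $F$, and set $\mathit{level}[q]:=\mathrm{phase}(S')$ and $\mathit{ack}[q]:=a$. On reading $\mathsf{crash}$ from $q$, add $q$ to $F$.
2. **Borrow.** If $r\ge1$, $r+2\in S$ and $\mathit{level}[q]<r$ for some $q\ne p$, act as if $\mathsf{crash}$ had been read from $q$, and add $q$ to $F$.
3. **Stop.** If $p\in F$, stop.
4. **Fire.** Let $r=\mathrm{phase}(S)$. Suppose that, $K$ steps ago, $p$ was already in phase $r$ and already had $\mathit{ack}[q]\ge r$ for every $q\neq p$ outside the current $F$. Then *fire in phase $r$*: add $r+2$ to $S$.
5. **Send.** Send $(S,F,\mathit{level}[q])$ to each $q\ne p$.

The source counts as having fired in phase $0$ at time $0$. There are two modes.

- In *ordinary mode*, a process fires at most once, and outputs $\mathrm{val}(r)$ when it fires in phase $r$. It keeps taking steps afterwards.
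- In *uniform mode*, a process fires at most once per phase. The output rule is given in Section 5.1.

The protocol does not need to know $f$. All variables only grow. Since sets are merged whole, a process that holds token $j$ also holds $1,\dots,j-2$. Lemmas 4.2–4.6 apply to both modes.

### 4.2. Safety

**Lemma 4.2 (Only Faulty Processes Are Removed).** *No set $F$ ever contains a correct process. Hence no correct process stops.*

*Proof.* By induction on steps, using the wait before firing to justify Borrow. See Appendix A.2. ∎

A process is *locked at $r\ge1$* if at some moment it holds $r+2$ but not $r+1$. The source is locked at $0$. A process that fires in phase $r$ is thus locked at $r$.

**Lemma 4.3 (Locks).** *Let $q$ be locked at $r$. Then every process that holds token $r+3$ has $q\in F$. In particular:*

1. *$q$ never sends token $r+3$, and fires in no phase above $r$ except possibly $r+2$;*
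2. *if $q$ is correct, token $r+3$ is never created.*

*Proof.* An acknowledgement of phase $r+1$ from $q$ would bring token $r+2$ with it. See Appendix A.2. ∎

### 4.3. Running Time

Fix an execution and a correct process $x$. By Lemma 4.3, each process fires at most twice, so $x$ has a last phase $R$. For $1\le j\le R$, let $t_j$ be the time at which $x$ first has phase at least $j$. Then $t_1=0$. Put

$$b_2=0,\qquad b_j=t_{j-1}+\Delta\quad(3\le j\le R).$$

For $2\le j\le R$, trace token $j$ back from $x$, at each process choosing a sender from which that process first obtained it. This gives the *route* of $j$. It is a sequence of distinct processes $p_0,\dots,p_\ell=x$, and its *origin* $p_0$ first obtained $j$ by firing in phase $j-2$.

Let $s_i$ be the time at which $p_i$ first holds $j$. We call $p_i$ a *delayer* of $j$ if

$$b_j<s_i<t_j-\Delta ,$$

and write $h_j$ for the number of delayers of $j$.

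**Lemma 4.4 (Routes).** *We have $s_0\le b_j$. If $t_j>t_{j-1}$, then $t_j\le b_j+(h_j+2)\Delta$, and $t_j\le b_j+\Delta$ if the origin is correct.*

**Lemma 4.5 (Delayers Are Used Up).** *Let $q$ be a delayer of $j$. Then $q$ is faulty, and:*

1. *$q$ is a delayer of at most three tokens;*
2. *if $q$ is the origin of a token $j'\le R$, then $j'=j+1$ and $t_{j'}=t_{j'-1}$.*

**Lemma 4.6 (The Last Phase).** *We have $t_R\le(3\varphi+1)\Delta$ in ordinary mode, and $t_R\le(6\varphi+1)\Delta$ in uniform mode. Moreover, $x$ fires in phase $R$ by time $t_R+2\Delta+D$, unless the mode is ordinary and $x$ has fired before.*

*Proofs.* The length of each phase is charged to an origin and to the delayers. See Appendix A.3. ∎

**Theorem 4.7 (One Timeout Suffices).** *For every $f<n$, broadcast and consensus under send omissions can be solved so that, in an execution with $\varphi$ faulty processes, all correct processes decide by time*

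$$3(\varphi+1)\Delta+C\Delta+c_2 .$$

*Proof.* Use ordinary mode. The time bound follows from Lemma 4.6, since $x$ was an arbitrary correct process.

Let $r$ be the least phase in which a correct process fires. By Lemma 4.3, token $r+3$ is never created. So nobody fires in phase $r+1$ or reaches phase $r+3$. All correct processes therefore fire in phase $r$ or $r+2$, and output $\mathrm{val}(r)$. If the source is correct then $r=0$, and this output is its value. Consensus follows by Section 3.1. ∎

## 5. Uniform Agreement with Two Timeouts

### 5.1. Two Timeouts Suffice

A faulty process may fire and then omit its token, so firing does not justify a uniform decision. In uniform mode, a process *knows* that $q$ is locked at $r\ge1$ in two cases: $q$ is the process itself and is locked at $r$, or it has read from $q$ a set containing $r+2$ but not $r+1$. It outputs $\mathrm{val}(r)$ as soon as it knows that every process outside its $F$ is locked at $r$.

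**Theorem 5.1 (Uniform Agreement).** *For every $f<n$, uniform broadcast and uniform consensus under send omissions can be solved in time $(6\varphi+5)\Delta+2D$. If $n>2f$, they can be solved in time $(6\varphi+5)\Delta+D$.*

*Proof.* Every output is backed by the lock of a correct process. When $n>2f$, it is enough to wait for $f+1$ locks. See Appendix B.1. ∎

### 5.2. Lock-Step Runs

Fix an algorithm with time bound $T$ and inputs in $\{0,1\}$. Let

$$M=\lfloor d/c_1\rfloor,\qquad N=\lceil T/c_2\rceil .$$

In a *run*, all processes take steps at *ticks* $0,1,2,\dots$. Each message is either omitted, or read between $1$ and $M$ ticks after it is sent, respecting the order on its link. At most $f$ processes are faulty. The *decision* of a run is that of its correct processes.

The gap between ticks $i$ and $i+1$ is *quiet* if every message that is sent at or before tick $i$ and read after it is sent at tick $i$ and read at tick $i+1$.

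**Lemma 5.2 (Deadlines).** *In every run, each correct process decides by tick $T/c_1$, and by the end of the $N$-th quiet gap.*

*Proof.* Placing the ticks $c_1$ apart gives an execution. Stretching all quiet gaps to $c_2$ gives another, because this affects only messages that cross a single gap, and $c_2\le d$. Each process has the same view in both executions. ∎

**Definition 5.3 (Stages).** A *stage* $\sigma$ at tick $s$ consists of ticks $0,\dots,s$ of a run with a set $Q$ of *silenced* processes. Each silenced process omits all its messages from some tick at most $s$ onwards, and nothing else is omitted. An *extension* of $\sigma$ is a stage that equals or continues it, without silencing further processes.

Let $U$ be disjoint from $Q$, with $|Q\cup U|\le f$. The run $\sigma[U]$ continues $\sigma$ by silencing $U$ from tick $s$ onwards and reading all other messages as early as possible. The stage $\sigma$ is *$U$-critical* if $\sigma[U]$ and $\sigma[\emptyset]$ have different decisions.

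By Lemma 5.2, critical stages occur only at ticks $s\le T/c_1$.

### 5.3. Two Timeouts Are Necessary

**Lemma 5.4 (Finding a Later Critical Stage).** *Let $\sigma$ have fewer than $f$ silenced processes. Suppose that $\sigma$ has an extension $\sigma'$ such that $\sigma'[\emptyset]$ and $\sigma[\emptyset]$ have different decisions. Then $\sigma$ has an extension at a later tick that is $\{p\}$-critical for some $p$.*

**Lemma 5.5 (Late Stages Are Settled).** *Let $\beta$ be a stage at tick $s$ with fewer than $f$ silenced processes and at least $N-M+2$ quiet gaps. Then every run $\beta[U]$ has the same decision as $\beta[\emptyset]$, and its correct processes decide by tick $s+M-1$.*

**Theorem 5.6 (Uniformity Costs a Second Timeout).** *If $3f\ge2n$, every algorithm for uniform consensus under send omissions has $T>2Cd-5c_2$.*

*Proofs.* For the theorem, we take a latest failure-free critical stage and hide the critical processes from one group only. That group and the remaining processes then decide differently. See Appendix B.2. ∎

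## 6. Agreement with Receive Omissions

Under *general omissions* [PT86], a message may be omitted if its sender or its addressee is faulty. A missing message then no longer identifies a faulty process, and Theorem 4.7 does not extend.

**Theorem 6.1 (Many Timeouts Are Necessary).** *Let $k=\lfloor n/(n-f+1)\rfloor\ge2$. Every algorithm for consensus under general omissions has $T>(k-1)Cd-kc_2$.*

*Proof.* We arrange the processes in a line of groups and use fast clocks. A delay then spreads outwards from the middle, and looks at each end like a series of failures under slow clocks. See Appendix C. ∎

For $n=f+1$, this bound is $\Omega(fCd)$, whereas send omissions allow time $O((f+C)d)$.

## 7. Case Study: Non-Blocking Atomic Commits

In non-blocking atomic commitment [CGR11], each process votes yes or no on a transaction. Every correct process must commit or abort, and no two processes may decide differently. Committing is allowed only if all votes are yes. Aborting is allowed only if some vote is no or some process is faulty.

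To solve it, each process broadcasts its vote in uniform mode, and commits if and only if all $n$ outputs are yes. An output of $\bot$ implies a faulty source, so both conditions hold. Theorem 5.1 gives the running time.

Conversely, the proof of Theorem 5.6 uses validity only to obtain two input vectors whose failure-free runs decide differently. The all-yes and all-no vectors have this property. This proves the following.

**Corollary 7.1 (Atomic Commitment).** *Under send omissions, non-blocking atomic commitment can be solved in time $(6f+5)\Delta+2D$ for every $f<n$, and in time $(6f+5)\Delta+D$ if $n>2f$. If $3f\ge2n$, it needs time more than $2Cd-5c_2$.*

For large $C$, a system that relies on a correct majority can therefore commit in about half the worst-case time of any system that tolerates two thirds of its processes being faulty.

## 8. Related Work

**Semi-Synchronous Agreement with Failures.** The model, the heartbeat timeout and the race between even and odd phases are due to Attiya et al. [ADLS94]. The closest work to ours is that of Ponzio [Pon91a, Pon91b], who adapts this race to omissions using sequence numbers, acknowledgements, and messages that shut down detected processes. Our protocol uses all three, and differs from his in the following ways.

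1. His processes wait for $n-f$ acknowledgements. Ours relay tokens at once, and wait only before firing, for all processes that have not been removed.
2. We require a full timeout before every firing, even when no process is missing. This is what allows other processes to borrow it.
3. In his analysis, an omission may go unnoticed for time about $Cd$. In ours, it is exposed after a bounded number of phases.

Berman and Bharali [BB92] obtain the bound of Theorem 4.7 with a correct majority. Attiya, Borran, Hutle, Milosevic and Schiper [ABH+11] derive consensus and set consensus algorithms for crashes and omissions from a common broadcast primitive. We know of no earlier bound of the form $O(fd)+Cd$ that covers all $f<n$.

**Failures as Messages.** Barwell et al. [BHYZ25] use crash pseudo-messages and role removal to type asynchronous protocols, and do not study running times. We take their terminology but not their type system. Their pseudo-message closes all outgoing channels of a role, whereas ours closes one link and leads to the role's removal later. Making a process stop once its omissions are exposed goes back to the synchronous translations of Neiger and Toueg [NT90].

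**Lower Bounds.** Lemma 5.4 is a bivalence argument in the style of [FLP85], and Lemma 5.5 adapts the retiming argument of [ADLS94]. The new step in Theorem 5.6 uses uniformity to compare a faulty group's decision with that of the correct processes. Charron-Bost and Schiper [CS04] show that uniformity costs an extra round for early decision under synchronous crashes. The line of groups in Theorem 6.1 follows the lower bound of Garay, Katz, Koo and Ostrovsky [GKKO07] for broadcast with a dishonest majority. We add the spreading delay, which turns each link of the line into a timeout.

## 9. Conclusion and Future Work

Consensus under send omissions needs one timeout and $O(f)$ message delays, however many processes may fail. Uniformity costs a second timeout once two thirds of the processes may fail, and receive omissions can cost a number of timeouts that is linear in $n$.

Several questions remain. We do not determine the optimal coefficient of $fd$, which lies between one and three. For $n/2\le f<2n/3$, we do not know whether uniform consensus needs one timeout or two. We give no upper bound to match Theorem 6.1. Finally, our protocol waits for a timeout even when nothing fails, and it would be useful to add a fast path for that case.

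## Appendix A. Proofs for Sections 3 and 4

### A.1. Streams

**Proof of Lemma 3.3.**

(S1) The receiver's first step after time $t+d$ occurs by time $t+d+c_2$. The rest follows from the rule for discarding messages.

(S2) Let $u$ be the time at which $q$ last read a message from $p$, or $0$ if it has read none. If $p$ is correct and has not stopped, its next message is sent by time $u+c_2$. That message has been read by the end of any step later than $u+\Delta$. The $K$-th step of $q$ after the one at time $u$ is later than $u+\Delta$, so $q$ does not read $\mathsf{crash}$.

(S3) The last message that $q$ reads from $p$, if there is one, is read by time $t+\Delta$. A further $K$ steps take at most $D$. ∎

### A.2. Safety

We use the following observation.

> **(∗)** If $q$ sends $p$ a message with third component at least $r\ge1$, then the set $S$ in that message has phase at least $r$.

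This holds because $q$ has previously read from $p$, and merged, a set of phase at least $r$.

**Proof of Lemma 4.2.** Consider the first time that a correct process $q$ is added to the set $F$ of some process $y$. No correct process has stopped before this time. The addition is not caused by a received set $F'$, since it is the first. By (S2), it is not caused by reading $\mathsf{crash}$ either.

It is therefore caused by Borrow, for some $r\ge1$ with $r+2\in S$. Token $r+2$ was created by a process $p$ firing in phase $r$, at a time $a$ no later than the current time. At that point $q$ was outside the set $F$ of $p$. There are two cases.

- If $q=p$, then $q$ was in phase $r$ already $K$ steps before firing.
- If $q\ne p$, then $p$ had $\mathit{ack}[q]\ge r$ already $K$ steps before firing. By (∗), $q$ had reached phase at least $r$ by then.

In both cases, $q$ sent a set of phase at least $r$ to all other processes before time $a-\Delta$. Since $q$ is correct, $y$ has read it, by (S1). So $y$ has $\mathit{level}[q]\ge r$, and Borrow does not apply. This is a contradiction. ∎

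**Proof of Lemma 4.3.** The phase of $q$ is never $r+1$. For $r\ge1$, this is because $q$ lacks $r+1$ before it is locked and holds $r+2$ afterwards. For $r=0$, it is because the source holds token 2 from the start.

Suppose that $p$ fires in phase $r+1$ while $q$ is outside its $F$. Then $p\ne q$, so $p$ has read from $q$ a message with third component at least $r+1$. By (∗), the set in that message has phase at least $r+1$, and hence at least $r+2$. So $p$ has phase at least $r+2$, a contradiction.

Thus every creator of token $r+3$ has $q\in F$. The sets $S$ and $F$ travel together, so every holder of $r+3$ has $q\in F$.

For (1), $q$ can obtain $r+3$ only by reading it, and it then stops in the same step. Its phase is also never $r+1$. Item (2) follows from Lemma 4.2. ∎

### A.3. Running Time

**Proof of Lemma 4.4.** For $j=2$, the origin is the source and $s_0=0$. For $j\ge3$, the origin fires in phase $j-2$, so it does not hold $j-1$ at time $s_0$. The correct process $x$ holds and sends $j-1$ at time $t_{j-1}$. By (S1), $s_0\le t_{j-1}+\Delta=b_j$.

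Each $p_i$ with $i<\ell$ includes $j$ in all its messages from time $s_i$ onwards. Links deliver prefixes, so $p_{i+1}$ reads the first of these messages. Hence $s_i\le s_{i+1}\le s_i+\Delta$.

Suppose that $t_j>t_{j-1}$. Then $x$ first obtains $j$ at time $t_j$, so $s_\ell=t_j$. If the origin is correct, $x$ holds $j$ by time $s_0+\Delta\le b_j+\Delta$.

For the general bound, we may assume that $t_j-\Delta>b_j$. Take the last member of the route with $s_i\le b_j$. It is followed by the $h_j$ delayers, and then by a member with $s_i\ge t_j-\Delta$. Therefore $t_j-\Delta\le b_j+(h_j+1)\Delta$. ∎

**Proof of Lemma 4.5.** Let $s$ be the time at which $q$ first holds $j$. Since $b_j<s<t_j-\Delta$, we have $t_j>t_{j-1}$, so $x$ first obtains $j$ at time $t_j$.

The process $q$ lies on the route before $x$, so it does not stop at time $s$, and it sends $j$ to $x$ in that step. This message is not read by time $s+\Delta$. By (S1), it and all later messages on the link are lost, and $q$ is faulty. Earlier messages from $q$ do not contain $j$. Hence

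$$x\text{ has }\mathit{level}[q]<j\text{ at all times.}\tag{A.1}$$

*(1)* Take $j$ to be the least token of which $q$ is a delayer, and suppose that $j+3\le R$. In its step at time $t_{j+2}$, the process $x$ holds $j+2$ after Read. By (A.1), it has $q\in F$ after Borrow, and it sends this set to $q$. So $q$ stops by time $t_{j+2}+\Delta=b_{j+3}$.

A delayer of $j'\ge j+3$ must send after time $b_{j'}\ge b_{j+3}$. Hence $q$ can be a delayer only of $j$, $j+1$ and $j+2$.

*(2)* Let $r=j'-2$ be the phase in which $q$ fires. Since $s>b_j$, the process $q$ holds $1,\dots,j-1$ at time $s$. This is immediate for $j=2$, and follows from (S1) applied to the messages of $x$ for $j\ge3$. So $q$ sends a set of phase at least $j$ at time $s$. We distinguish four cases.

- *Case $r\ge j$.* By Lemma 4.2, $x$ is outside the set $F$ of $q$. To fire, $q$ needs $\mathit{ack}[x]\ge r$, which contradicts (A.1).
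- *Case $r\le j-3$.* Then $q$ is locked at $r$ and sends token $r+3$ at time $s$, which contradicts Lemma 4.3.
- *Case $r=j-2$.* Then $j'=j$, so $s=s_0\le b_j$ by Lemma 4.4, a contradiction.
- *Case $r=j-1$.* Then $q$ fired before it obtained $j$, so it holds $j+1$ at time $s$. Token $j+1$ accompanies $j$ along the rest of the route. Thus $x$ holds both at time $t_j$, and $t_{j+1}=t_j$. ∎

**Proof of Lemma 4.6.** The origin of a token $j<R$ is locked at $j-2$, and token $j+1$ exists. By Lemma 4.3, this origin is faulty. Let $R'=R-1$ if $R\ge2$ and the origin of $R$ is correct, and let $R'=R$ otherwise.

*The bound on $t_R$.* If $R'=1$, then $t_R\le\Delta$ by Lemma 4.4, and we are done. So suppose that $R'\ge2$. The source is then faulty.

For each $j$ with $2\le j\le R'$ and $t_j>t_{j-1}$, charge one unit to each delayer of $j$. Also charge the origin of $j$ three units, or two units if $j=2$. By Lemma 4.4, $t_{R'}$ is at most $\Delta$ times the total charge. Only faulty processes are charged.

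By Lemma 4.5, a process that is a delayer of some token is charged at most three units, and is never charged as an origin. Any other process is the origin of at most one token in ordinary mode, and of at most two in uniform mode by Lemma 4.3. Each process is therefore charged at most $\gamma$ units, where $\gamma=3$ or $\gamma=6$ respectively.

The source is the origin of token 2, so it is not a delayer, by Lemma 4.5(2). It is charged at most $\gamma-1$ units. Hence $t_{R'}\le(\gamma\varphi-1)\Delta$. Lemma 4.4 gives $t_R\le t_{R'}+2\Delta$, and so $t_R\le(\gamma\varphi+1)\Delta$.

*Firing.* At time $t_R$, the process $x$ sends a set of phase $R$. Let $q\ne x$. By time $t_R+\Delta$, there is a step by which $q$ has stopped, or in which it reads this set and sends $x$ a third component of at least $R$.

If $x$ reads that reply, it does so by time $t_R+2\Delta$, and $K$ further steps take at most $D$. Otherwise $x$ has $q\in F$ by time $t_R+2\Delta+D$, by (S3). The process $x$ stays in phase $R$ from time $t_R$ onwards. So the firing condition holds in some step by time $t_R+2\Delta+D$. ∎

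## Appendix B. Proofs for Section 5

### B.1. Uniform Agreement

**Proof of Theorem 5.1.**

*Safety.* By Lemma 4.2, if a process outputs $\mathrm{val}(r)$ on account of locks at $r$, then some correct process is locked at $r$. The same holds if $n>2f$ and processes instead wait for $f+1$ locks at $r$.

Suppose that a correct process is locked at $r$, and that some process is locked at $r'\ge r$. Token $r+3$ is never created, by Lemma 4.3. The second process holds $r'+2$ and $1,\dots,r'$. Hence $r'\ne r+1$ and $r'<r+3$, so $r'\in\{r,r+2\}$.

All outputs therefore agree. If the source is correct, taking $r=0$ shows that every output is its value.

*Time.* Let $x$ be correct, with last phase $R$. By Lemma 4.6, it fires in phase $R$ at a time

$$a\le(6\varphi+3)\Delta+D .$$

It is then locked at $R$, and it sends $R+2$. Let $q\ne x$. By time $a+\Delta$, there is a step by which $q$ has stopped, or in which it sends $x$ a set containing $R+2$.

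If $x$ reads this set, it does so by time $a+2\Delta$. The set does not contain $R+1$, since $R$ is the last phase of $x$. So $x$ knows that $q$ is locked at $R$. If $x$ does not read such a set, it has $q\in F$ by time $a+2\Delta+D$, by (S3). Hence $x$ outputs by time $a+2\Delta+D$.

If $n>2f$, at least $f+1$ processes are correct, and their messages are not lost. So $x$ knows of $f+1$ locks by time $a+2\Delta$. Consensus follows by Section 3.1. ∎

### B.2. The Lower Bound

**Proof of Lemma 5.4.** Follow the ticks from $\sigma$ to $\sigma'$. We find a stage $\alpha$ and a one-tick extension $\alpha'$ such that $\alpha[\emptyset]$ and $\alpha'[\emptyset]$ have different decisions. Let $\alpha''$ be the one-tick extension of $\alpha$ in which all pending messages that are not omitted are read. Then $\alpha''[\emptyset]=\alpha[\emptyset]$.

Change the readings at the last tick from those of $\alpha''$ to those of $\alpha'$, one process at a time. This gives two extensions $\alpha_0,\alpha_1$ that differ only in what one process $p$ reads at the last tick, and such that $\alpha_0[\emptyset]$ and $\alpha_1[\emptyset]$ have different decisions.

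The process $p$ is not silenced, since otherwise no other process could distinguish these runs. The runs $\alpha_0[\{p\}]$ and $\alpha_1[\{p\}]$ look the same to all processes other than $p$, so they have the same decision. Hence $\alpha_0$ or $\alpha_1$ is $\{p\}$-critical. ∎

**Proof of Lemma 5.5.** Let $\beta'$ be any extension of $\beta$, at tick $s'$. In a run $\beta'[U]$, all gaps from tick $s'+1$ onwards are quiet. At most $M-2$ of them are needed to reach a total of $N$. By Lemma 5.2, the correct processes decide by tick $s'+M-1$.

Suppose that some extension of $\beta$ is critical. Choose one, $\beta'$, at the largest possible tick $s'$, and let it be $U$-critical. Extend it to a stage $\beta''$ at tick $s'+M$ as follows. The messages that $U$ sends at ticks $s',\dots,s'+M-1$ are read at tick $s'+M$, and all other messages are read as early as possible.

Up to tick $s'+M-1$, the correct processes of $\beta'[U]$ have the same views in $\beta''$ as in $\beta'[U]$. They have decided by then. So $\beta''[\emptyset]$ has the decision of $\beta'[U]$, which differs from that of $\beta'[\emptyset]$. Lemma 5.4 gives a critical extension at a tick later than $s'$, a contradiction. ∎

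**Proof of Theorem 5.6.** Let $h=n-f$. The hypothesis gives $n\ge3h$ and $f\ge2h$. Suppose that $N\le2M-3$.

*Step 1: a latest critical stage.* Change the inputs from all $0$ to all $1$, one process at a time. This gives two failure-free stages at tick $0$ that differ only in the input of one process $p$, and whose continuations without failures decide differently. Silencing $p$ hides the difference, so one of the two stages is $\{p\}$-critical.

Among the failure-free stages that are $Q$-critical for some $Q$ with $|Q|\le h$, choose one, $\sigma$, at the largest tick $s$. Let $v$ be the decision of $\sigma[\emptyset]$, and let $v'\ne v$ be that of $\sigma[Q]$.

By maximality and Lemma 5.4, $\sigma'[\emptyset]$ decides $v$ for every extension $\sigma'$ of $\sigma$. By maximality again,

$$\sigma'[U]\text{ decides }v\text{ whenever }\sigma'\text{ extends }\sigma\text{ to a later tick and }|U|\le h.\tag{B.1}$$

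Split the processes outside $Q$ into a set $A$ of size $h$ and a set $B$, which is non-empty.

*Step 2: a run in which $A$ decides $v'$.* Let $\beta$ be the stage of $\sigma[Q]$ at tick $s+M$, with $Q$ silenced. Its gaps from tick $s+1$ to tick $s+M$ are quiet, and there are $M-1\ge N-M+2$ of them. We also have $|Q|<f$ and $|Q\cup B|=f$.

Since $\beta[\emptyset]=\sigma[Q]$, Lemma 5.5 shows that the members of $A$ decide $v'$ in $\beta[B]$, by tick $s+2M-1$.

*Step 3: a run in which $B$ decides $v$.* Extend $\sigma$ to a failure-free stage $\sigma'$ at tick $s+M$ as follows. The messages that $Q$ sends at ticks $s,\dots,s+M-1$ are read at tick $s+M$, and all other messages are read as early as possible. By (B.1), the members of $B$ decide $v$ in $\sigma'[A]$.

Before tick $s+M$, the processes outside $Q$ have the same views in $\sigma'$ as in $\beta$.

*Step 4: both decisions in one run.* Obtain a run $Z$ from $\sigma'[A]$ by changing only the messages addressed to members of $A$.

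- Messages from $Q$ sent at tick $s$ or later are omitted.
- Messages within $A$ are not omitted, and are read as early as possible.
- Messages from $B$ sent at ticks $s+M,\dots,s+2M-1$ are read at tick $s+2M$.

Only members of $Q\cup A$ omit messages, and $|Q\cup A|\le2h\le f$. No message waits for more than $M$ ticks. So $Z$ is a run.

The changes affect $A$ only from tick $s+M$ onwards. From that tick, all messages from $A$ to processes outside $A$ are omitted. Hence $B$ cannot distinguish $Z$ from $\sigma'[A]$, and decides $v$.

Up to tick $s+2M-1$, the members of $A$ read exactly what they read in $\beta[B]$. They therefore decide $v'$. This contradicts uniform agreement.

We conclude that $N\ge2M-2$. Hence

$$T>(2M-3)c_2>(2d/c_1-5)c_2=2Cd-5c_2 .\qquad∎$$

## Appendix C. Proofs for Section 6

**Proof of Theorem 6.1.** We use runs as in Section 5.2, now allowing general omissions. Lemma 5.2 holds with the same proof.

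Let $h=n-f$. Since $2k\lceil h/2\rceil\le k(h+1)\le n$, we can split the processes into a line of groups

$$G_{-k},\dots,G_{-1},G_1,\dots,G_k ,$$

each of size at least $\lceil h/2\rceil$. Any two adjacent groups together contain at least $h$ processes. In both runs below, all messages between distinct non-adjacent groups are omitted.

*The run $X$.* The negative groups have input $0$ and the positive groups have input $1$.

- Messages between $G_{-1}$ and $G_1$ sent before tick $M$ are read at tick $M$.
- For $1\le i\le k-2$, messages from $G_i$ to $G_{i+1}$ sent at ticks $iM,\dots,(i+1)M-1$ are read at tick $(i+1)M$. The same holds for messages from $G_{-i}$ to $G_{-i-1}$.
- All remaining messages are read at the next tick.

For any two adjacent groups, $X$ is a valid run in which exactly those groups are correct, because every omitted message has an endpoint outside them. So every process decides in $X$, and adjacent groups agree. All decisions in $X$ are therefore equal.

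*The run $Y$.* All inputs are $1$.

- All messages from $G_{-1}$ to $G_1$ are omitted.
- For $1\le i\le k-2$, messages from $G_i$ to $G_{i+1}$ sent at tick $iM$ or later are omitted.
- All remaining messages are read at the next tick.

This is a valid run in which $G_{k-1}\cup G_k$ is correct, and all its gaps are quiet. By Lemma 5.2 and validity, $G_k$ decides $1$ by tick $N$.

*Comparing the runs.* For $1\le i\le k$, put $e_i=\min\{i,k-1\}\cdot M$. We show by induction on ticks that $G_i$ has the same view in $X$ and $Y$ before tick $e_i$. Consider the messages that $G_i$ reads at a tick before $e_i$.

- Those from $G_i$ and $G_{i+1}$ were sent at the previous tick in both runs. They agree because $e_i\le e_{i+1}$.
- If $i=1$, nothing is read from $G_{-1}$ in either run.
- If $2\le i\le k-1$, the only messages read from $G_{i-1}$ in either run were sent at the previous tick and before tick $e_{i-1}$. So they agree.
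- If $i=k$, the messages from $G_{k-1}$ were sent at the previous tick in both runs. They agree because $e_{k-1}=e_k$.

If $N<(k-1)M$, it follows that $G_k$ decides $1$ in $X$. By symmetry, $G_{-k}$ decides $0$ in $X$, which is impossible. Hence $N\ge(k-1)M$, and

$$T>\big((k-1)M-1\big)c_2>(k-1)Cd-kc_2 .\qquad∎$$
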